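\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\K}{\mc K}
\newcommand{\D}{\mc D}
\newcommand{\Q}{\mc Q}
\newcommand{\row}[1]{{}^{#1}\D}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

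\title{Rational matrix pseudodifferential operators\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Carpentier, De Sole and Kac proved that a square matrix over the skewfield of fractions of $\K[\partial]$ has a minimal fractional decomposition $AB^{-1}$, of which all its other decompositions are right multiples. We determine exactly how far this extends to $\K[\partial_1,\dots,\partial_m]$, for an arbitrary field $\K$ of characteristic $0$ with $m$ commuting derivations. Apart from the case of scalar rational functions, the theorem holds for all $n\times n$ matrices if and only if $m=1$, or $m=2$ and $n\geq2$. For $m=2$ minimality means that the common kernel of $A$ and $B$ is finite-dimensional in every differential field extension. The singular degree is defined for all $m$, and it is always attained by an expression $AB^{-1}C$ if and only if $m\leq3$, with the same exception. We also compute the obstruction to maximal isotropicity.
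\end{abstract}

\section{Introduction}

Let $\K$ be a field of characteristic $0$ with $m\geq1$ commuting derivations, let $\D=\K[\partial_1,\dots,\partial_m]$ be the algebra of differential operators over $\K$, and let $\Q$ be its skewfield of fractions. Any $H\in M_n(\Q)$ has a \emph{fractional decomposition} $H=AB^{-1}$ with $A,B\in M_n(\D)$. For $m=1$, Carpentier, De Sole and Kac \cite[Theorem 6.4]{CDSK14} proved that the following conditions on it are equivalent: the degree $d(B)$ of the Dieudonn\'e determinant is minimal; $A$ and $B$ are coprime; $A$ and $B$ have no common non-zero solution in any extension of $\K$. They also proved that a decomposition of this kind divides all the others. In \cite{CDSK13} they extended the algebraic part of this theory to principal ideal rings. In \cite{CDSK15} they called the minimal value of $d(B)$ the singular degree $\sdeg(H)$, and studied rational expressions for $H$ whose denominators have total degree $\sdeg(H)$. These results are used in the theory of non-local Poisson structures \cite{DSK13}. All of them depend on one-sided ideals being principal, which is false in $\D$ for $m\geq2$.

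In the present paper we treat all $m$. We define $\sdeg(H)$ as the multiplicity of a certain module. It is a lower bound for the total degree of the denominators in every rational expression for $H$. Consider the following properties of $H$, each of which implies the next:
\begin{enumerate}
\item[(B)] $H=AB^{-1}$, where $A$ and $B$ satisfy a Bezout identity;
\item[(U)] $H$ has a \emph{universal} decomposition $AB^{-1}$, meaning that every fractional decomposition of $H$ is $(AD)(BD)^{-1}$ for some $D\in M_n(\D)$;
\item[(R)] $H$ has a rational expression of degree $\sdeg(H)$.
\end{enumerate}
Our main result (Theorems \ref{thm:main} and \ref{thm:real}, and Example \ref{ex:bezout}) is the following classification. Fix any $\K$, $m$ and $n$, leaving aside only the case of rational functions, where $n=1$ and all the derivations are zero. Then
\[
\begin{array}{lcl}
\text{(B) holds for all }H\in M_n(\Q)&\iff& m=1\,;\\[2pt]
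\text{(U) holds for all }H\in M_n(\Q)&\iff& m=1,\ \text{ or }\ m=2\text{ and }n\geq2\,;\\[2pt]
\text{(R) holds for all }H\in M_n(\Q)&\iff& m\leq3\,.
\end{array}
\]
In particular, let $m=2$ and $n\geq2$. Then the following conditions on $H=AB^{-1}$ are equivalent, and they determine $A,B$ up to an invertible right factor:
\begin{enumerate}[$(i)$]
\item $d(B)$ is minimal;
\item $A$ and $B$ are coprime;
\item $\Ker A\cap\Ker B$ is finite-dimensional over the constants in every differential field extension of $\K$;
\item the decomposition is universal.
\end{enumerate}
Thus in two variables the theorem of \cite{CDSK14} holds for matrices of size at least $2$, although it fails for scalar operators. For every $m$ we characterize universal decompositions, and we show that an operator without one has infinitely many inequivalent coprime decompositions (Theorem \ref{thm:equiv}). We also extend the maximal isotropicity theorem \cite[Theorem 7.1]{CDSK14} to all $m$ (Theorem \ref{thm:iso}).

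When all the derivations are zero, $\D$ is a polynomial ring, and the statements on (B) and (U) are known in systems theory \cite{MLK77,YG79}. The lattices that we attach to $H$ were used over commutative domains by Quadrat \cite{Qua06}. Expressions $E+AB^{-1}C$ go back to Rosenbrock \cite{Ros70}. A commutative criterion similar to our Proposition \ref{prop:crit}, in terms of the Cohen--Macaulay property of a reflexive hull, is given by Sheshadri \cite[\S16]{She26}. The contribution of this paper is the case of variable coefficients, for which, to our knowledge, the classification is new.

For (U) we need projective $\D$-modules of rank at least $2$ to be free. For Weyl algebras this is a theorem of Stafford \cite{Sta78}; see \cite{HS01,CL10,QR14} for rational and Laurent series coefficients. Stafford's conjecture that torsion modules over Weyl algebras are cyclic was proved recently, with generalizations, by Albert, Moser and Philipp \cite{AMP26}. We need an arbitrary coefficient field, and we give direct proofs in Section \ref{sec:cyclic}. For linearly independent derivations we adapt Kolchin's proof of the differential primitive element theorem \cite{Kol42}. For two dependent derivations $\D$ is not simple, and a further argument is required.

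\section{Some preliminaries on partial differential operators}

Let $\mc C\subset\K$ be the subfield of constants. The algebra $\D$ consists of the finite sums $\sum f_\alpha\partial^\alpha$, with $\partial_i\circ f=f\partial_i+\partial_i(f)$. The derivations may be linearly dependent, or zero, as maps on $\K$. For the filtration by order we have $\gr\D=S=\K[\xi_1,\dots,\xi_m]$. Hence $\D$ is a left and right Noetherian domain, and it has a skewfield of fractions $\Q$. The adjoint, given by $f^*=f$ and $\partial_i^*=-\partial_i$, is an anti-involution of $\D$ and of $\Q$, and on matrices it includes transposition. It lets us pass freely between left and right modules.

Modules are finitely generated unless we say otherwise. Every $\D$-module has projective dimension $\pd\leq m$, and every projective $\D$-module is stably free \cite[\S\S7.5, 12.3]{MR01}.

The algebra $\D$ is free on either side over the polynomial ring $\mb Q[\partial_1,\dots,\partial_m]$. So the Koszul complex is a free resolution of
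\[
\mc N_k=\D/(\partial_1\D+\dots+\partial_k\D)\,,\qquad 1\leq k\leq m\,.
\]
It gives $\Ext^k(\mc N_k,\D)=\D/(\D\partial_1+\dots+\D\partial_k)\neq0$, so that $\pd\mc N_k=k$.

Let $T$ be a torsion module with a good filtration $(T_s)$. For large $s$, $\dim_\K T_s$ is a polynomial in $s$ of degree at most $m-1$. We write its coefficient of $s^{m-1}$ as $e(T)/(m-1)!$. The \emph{multiplicity} $e(T)\in\mb Z_+$ does not depend on the filtration, and it is additive in short exact sequences. For $a\neq0$ we have $e(\D/a\D)=\ord a$. We call $T$ \emph{small} if $e(T)=0$. For $m=1$ this means $T=0$, and for $m=2$ it means $\dim_\K T<\infty$.

\begin{lemma}\label{lem:ext}
If $T$ is torsion, then $\Ext^1(T,\D)$ is torsion, of multiplicity at most $e(T)$. If $T$ is small, then $\Ext^1(T,\D)=0$.
\end{lemma}
\begin{proof}
By \cite[Lemma D.2.4]{HTT08}, $\Ext^1(T,\D)$ has a good filtration whose graded module is a subquotient of $\Ext^1_S(\gr T,S)$. We have
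\[
e(T)=\sum\nolimits_{(p)}\deg p\cdot\operatorname{length}(\gr T)_{(p)}\,,
\]
summed over the homogeneous primes $(p)\subset S$ of height one. Each $S_{(p)}$ is a discrete valuation ring, so $\gr T$ and $\Ext^1_S(\gr T,S)$ have the same length at $(p)$. This proves the first claim. If $T$ is small, the support of $\gr T$ has codimension at least $2$, and so $\Ext^1_S(\gr T,S)=0$.
\end{proof}

\section{The Dieudonn\'e determinant and the index of lattices}

The order extends to a homomorphism $\Q^\times\to\mb Z$. Composing it with the Dieudonn\'e determinant gives a homomorphism $d:GL_n(\Q)\to\mb Z$, the \emph{degree} (cf.\ \cite{SK75}). It is additive on block triangular matrices, and $d(\diag(q_1,\dots,q_n))=\sum\ord q_i$. The last formula characterizes $d$ among homomorphisms to $\mb Z$. Indeed, $GL_n(\Q)$ is generated by diagonal matrices and transvections, and a transvection is conjugate to its square. In particular $d(g^*)=d(g)$. A matrix in $M_n(\D)\cap GL_n(\Q)$ is called \emph{non-degenerate}.

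We write $\D^n$ for columns and $\row n$ for rows. A \emph{right lattice} is a finitely generated right $\D$-submodule of $\Q^n$ which spans $\Q^n$ over $\Q$. Left lattices are defined in the same way, using rows. The free right lattices are the $g\D^n$ with $g\in GL_n(\Q)$. By the Ore property, every lattice lies between two free ones, and the intersection of two lattices is a lattice. The \emph{index}
\[
[L_1:L_2]=e\big(L_1/(L_1\cap L_2)\big)-e\big(L_2/(L_1\cap L_2)\big)
\]
is $GL_n(\Q)$-invariant and satisfies $[L_1:L_3]=[L_1:L_2]+[L_2:L_3]$. Hence $g\mapsto[\D^n:g\D^n]$ is a homomorphism, and likewise for rows. Evaluating on diagonal matrices, we get
\begin{equation}\label{eq:index}
[\D^n:g\D^n]=d(g)=[\row n:\row n g]\,.
\end{equation}

The \emph{dual} of a right lattice $L$ is the left lattice $L^\vee$ of rows $w$ such that $wL\subset\D$. It is isomorphic to $\Hom(L,\D)$. The dual of a left lattice is defined symmetrically. We put $\widehat L=L^{\vee\vee}$. Then $L\subset\widehat L$ and $\widehat L^\vee=L^\vee$, and $\widehat L=L$ if $L$ is free.

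\begin{lemma}\label{lem:lattice}
\begin{enumerate}[(a)]
\item $[L_1:L_2]=[L_2^\vee:L_1^\vee]$.
\item $\widehat L$ is the largest lattice containing $L$ with index $0$. In particular, if $F$ is a free lattice, then $\Q^n/F$ has no non-zero small submodule.
\item $\pd L^\vee\leq\max(m-2,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may assume $L_2\subset L_1$. The exact sequence
\begin{equation}\label{eq:dual}
0\to L_1^\vee\to L_2^\vee\to\Ext^1(L_1/L_2,\D)
\end{equation}
and Lemma \ref{lem:ext} give $[L_2^\vee:L_1^\vee]\leq[L_1:L_2]$. Choose free lattices with $F_2\subset L_2\subset L_1\subset F_1$, and add the inequalities for these three inclusions. The result is $[F_2^\vee:F_1^\vee]\leq[F_1:F_2]$. This is an equality by \eqref{eq:index}, since $(g\D^n)^\vee=\row n g^{-1}$. So all three inequalities are equalities.

By (a), $[\widehat L:L]=[L^\vee:\widehat L^\vee]=0$. If $L\subset L_1$ has index $0$, then $L_1^\vee=L^\vee$ by \eqref{eq:dual} and Lemma \ref{lem:ext}, so $L_1\subset\widehat L$. This proves (b).

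Dualizing a finite presentation of $L$ shows that $L^\vee$ is the kernel of a map between free modules. The cokernel of this map has $\pd\leq m$, and (c) follows.
\end{proof}

\section{Rational matrix operators and their singular degree}

To $H\in M_n(\Q)$ we attach three lattices:
\[
\Lambda_H=\D^n+H\D^n\,,\qquad
\Lambda'_H=\row n+\row n H\,,\qquad
\Delta_H=\{v\in\D^n\mid Hv\in\D^n\}\,.
\]
Note that $\Delta_H=(\Lambda_H')^\vee$. A non-degenerate matrix $B$ is the denominator of a fractional decomposition of $H$ if and only if $B\D^n\subset\Delta_H$. Two decompositions are \emph{equivalent} if they differ by a right factor in $GL_n(\D)$. So the equivalence classes of decompositions correspond to the free lattices contained in $\Delta_H$.

\begin{definition}
The \emph{singular degree} of $H$ is $\sdeg(H)=[\D^n:\Delta_H]$.
\end{definition}

Multiplication by $H$ induces an isomorphism $\D^n/\Delta_H\simeq\Lambda_H/\D^n$. Together with Lemma \ref{lem:lattice}(a), this gives
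\begin{equation}\label{eq:sdeg}
\sdeg(H)=[\Lambda_H:\D^n]=[\Lambda'_H:\row n]\,.
\end{equation}
The adjoint exchanges $\Lambda_H'$ and $\Lambda_{H^*}$, so $\sdeg(H^*)=\sdeg(H)$. For $m=1$ the lattice $\Delta_H$ is free, and the definition agrees with that of \cite{CDSK15}.

The system of equations $Au=Bu=0$ is described by the left torsion module
\[
\mc M_{A,B}=\row n/(\row nA+\row nB)\,.
\]
For a differential field extension $\mc F$ of $\K$, the space $\Hom_\D(\mc M_{A,B},\mc F)$ is the common kernel of $A$ and $B$ in $\mc F^n$.

\begin{proposition}\label{prop:excess}
For every fractional decomposition $H=AB^{-1}$,
\[
d(B)-\sdeg(H)=[\Delta_H:B\D^n]=e(\mc M_{A,B})\,.
\]
\end{proposition}
\begin{proof}
The first equality follows from \eqref{eq:index}. Since $\row nA+\row nB=\Lambda'_HB$, we have $e(\mc M_{A,B})=[\row nB^{-1}:\Lambda_H']$. This equals $d(B)-\sdeg(H)$ by \eqref{eq:index} and \eqref{eq:sdeg}.
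\end{proof}

For any left $\D$-module $W$, not necessarily finitely generated, the $\partial_i$ extend to commuting derivations of $\Sym_\K W$. The field of fractions $\K(W)$ of this algebra is a differential field extension of $\K$ which contains $W$ as a submodule.

\begin{lemma}\label{lem:kernel}
Let $\mc M$ be a left $\D$-module. For every differential field extension $\mc F$ of $\K$, the dimension of $\Hom_\D(\mc M,\mc F)$ over the constants of $\mc F$ is at most $\dim_\K\mc M\in\mb Z_+\cup\{\infty\}$. For some $\mc F$ equality holds.
\end{lemma}
\begin{proof}
Take a shortest non-trivial relation $\sum f_j\phi_j=0$ over $\mc F$ among given $\D$-linear maps $\phi_j:\mc M\to\mc F$, with one coefficient equal to $1$. Differentiating gives the shorter relation $\sum\partial_i(f_j)\phi_j=0$, so the $f_j$ are constants. Thus maps that are independent over the constants are independent in the $\mc F$-space $\Hom_\K(\mc M,\mc F)$, which gives the bound.

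Now let $\mc F=\K(\mc M\oplus\mc M\oplus\cdots)$, and let $\phi_j$ be the inclusion of the $j$-th summand. If $\mu_1,\dots,\mu_k\in\mc M$ are linearly independent over $\K$, then the $\phi_j(\mu_i)$ are algebraically independent. Hence $\det(\phi_j(\mu_i))_{i,j\leq k}\neq0$, and $\phi_1,\dots,\phi_k$ are linearly independent.
\end{proof}

\section{Cyclic vectors and free modules}\label{sec:cyclic}

We call the derivations \emph{independent} if they are linearly independent over $\K$ as maps $\K\to\K$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:free}
Suppose that $m=2$, or that the derivations are independent. Then every projective $\D$-module of rank at least $2$ is free.
\end{theorem}

Let $\K\{y\}=\K[y^{(\alpha)}\mid\alpha\in\mb Z_+^m]$ be the algebra of differential polynomials in one indeterminate. Let $\K'=\K\langle y\rangle$ be its field of fractions, and let $\D'=\K'[\partial_1,\dots,\partial_m]$. For a left $\D$-module $N$, put $N'=\D'\otimes_\D N=\K'\otimes_\K N$. The next lemma is a linear version of Kolchin's argument in \cite{Kol42}.

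\begin{lemma}\label{lem:generic}
If $N$ is torsion and $b,c\in N$, then $c\in\D'(b+yc)$.
\end{lemma}
\begin{proof}
The module $N'$ is generated by torsion elements, so it is torsion. Hence $u=b+yc$ satisfies a non-trivial relation $\sum_\beta p_\beta\partial^\beta u=0$ with $p_\beta\in\K'$. Choose $\alpha$ with $p_\alpha\neq0$ and $|\alpha|$ maximal. Let $\theta=\partial/\partial y^{(\alpha)}$ act on the first factor of $\K'\otimes_\K N$. By the Leibniz rule, $\theta(\partial^\beta u)=\delta_{\alpha\beta}\,c$ for $|\beta|\leq|\alpha|$. Applying $\theta$ to the relation, we get $\sum_\beta\theta(p_\beta)\partial^\beta u+p_\alpha c=0$.
\end{proof}

We also use the following theorem of Kolchin \cite[Ch.~II, \S6]{Kol73}: if the derivations are independent and $0\neq g\in\K\{y\}$, then $g(f)\neq0$ for some $f\in\K$.

\begin{proposition}\label{prop:cyclic}
Suppose that the derivations are independent, and let $N=\D b+\D c$ be torsion. Then $N=\D(b+fc)$ for some $f\in\K$. In particular, every torsion $\D$-module is cyclic.
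\end{proposition}
\begin{proof}
By Lemma \ref{lem:generic}, after clearing denominators, $gc=P(b+yc)$ in $\K\{y\}\otimes_\K N$. Here $0\neq g\in\K\{y\}$, and $P$ is a differential operator with coefficients in $\K\{y\}$. Substitute for $y$ an element $f\in\K$ with $g(f)\neq0$. Then $\D(b+fc)$ contains $c$, and hence also $b$.
\end{proof}

For dependent derivations we need two facts on modules of finite length. The first is a special case of Stafford's stable range theorem \cite[Theorem 2.2]{Sta77}: if $R$ is a simple Noetherian ring which is not Artinian, and $N=Rb+Rc$ has finite length, then $N=R(b+Yc)$ for some $Y\in R$. The second is the following.

\begin{lemma}\label{lem:pencil}
Let $R$ be an algebra over a field $k$, let $N=Ru$ have finite length, and let $w\in N$. Then $N=R(u+\mu w)$ for all but finitely many $\mu\in k$.
\end{lemma}
\begin{proof}
Suppose not. Since $N$ has finitely many composition factors, there are a simple module $X$, distinct $\mu_1,\mu_2,\ldots\in k^\times$, and non-zero maps $\phi_i:N\to X$ with $\phi_i(u+\mu_iw)=0$. The space $\Hom(N,X)$ is finite-dimensional over the skewfield $\operatorname{End}X$. Take a shortest non-trivial relation $\sum\epsilon_i\phi_i=0$ over this skewfield. Evaluating it at $w$ gives $\sum\mu_i^{-1}\epsilon_i\phi_i(u)=0$. As $u$ generates $N$, we get $\sum\mu_i^{-1}\epsilon_i\phi_i=0$. The two relations combine to a shorter non-trivial one, a contradiction.
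\end{proof}

Suppose that $m=2$ and that the derivations are dependent but not both zero. After renumbering, $\partial=\partial_1$ is non-zero on $\K$, and $\partial_2$ acts as $\gamma\partial$ for some $\gamma\in\K$. Since the derivations commute, $\gamma\in\mc C$. Hence $t=\partial_2-\gamma\partial$ is central in $\D$, and $\D=\K[\partial][t]$. We call $a\in\D$ \emph{primitive} if it is not divisible by any irreducible $\pi\in\mc C[t]$. Such a $\pi$ stays irreducible over $\K$, because $\mc C$ is algebraically closed in $\K$. So $\K_\pi=\K[t]/(\pi)$ is an ordinary differential field, and $\D/\pi\D=\K_\pi[\partial]$.

\begin{proposition}\label{prop:dependent}
In this situation, let $N=\D b+\D c$ be a quotient of $\D/\D a$, with $a$ primitive. Then $N=\D(b+Yc)$ for some $Y\in\D$.
\end{proposition}
\begin{proof}
We use the subscript $\eta$ for localization at $\mc C[t]\setminus\{0\}$. In this proof $\K'=\K\langle y\rangle$ is formed with the single derivation $\partial$, and $\D'=\K'[\partial][t]$. The field of constants of $\K'$ is again $\mc C$.

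First we show that $N_\eta$ has finite length. Let $T$ be a small subquotient of $N$, so that $\dim_\K T<\infty$. Let $p\in\K[t]$ be the monic minimal polynomial of $t$ on $T$. The commutator $[\partial,p]\in\K[t]$ kills $T$ and has lower degree, so it is zero. Thus $p\in\mc C[t]$ and $T_\eta=0$. By additivity of $e$, the length of $N_\eta$ is at most $e(N)$. The same argument applies to $N'_\eta$.

The ring $\K[\partial]$ is simple with center $\mc C$. So $\D_\eta=\K[\partial]\otimes_{\mc C}\mc C(t)$ is simple and Noetherian. It is not Artinian, being a domain in which $\partial$ is not invertible. By Stafford's theorem, $N_\eta$ is generated by $b+z^{-1}Y_1c$ for some $Y_1\in\D$ and $0\neq z\in\mc C[t]$. By Lemma \ref{lem:pencil} with $k=\mc C(t)$, it is also generated by $b+\lambda Y_1c$ for some $\lambda\in\mb Q$. Replacing $b$ by this element, we may assume that $b$ generates $N_\eta$, and hence $N'_\eta$. By Lemma \ref{lem:pencil} again, there is $\mu\in\mb Q^\times$ such that $u=b+\mu yc$ generates $N'_\eta$.

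It follows that $\overline N=N'/\D'u$ is killed by a non-zero element of $\mc C[t]$. On the other hand, let $\pi\in\mc C[t]$ be irreducible. Since $a$ is primitive, $N/\pi N$ is a torsion $\K_\pi[\partial]$-module. We have $\D'/\pi\D'=\K_\pi\langle y\rangle[\partial]$. So Lemma \ref{lem:generic}, applied over $\K_\pi$ to $b$ and $\mu c$, shows that $u$ generates $N'/\pi N'$. Thus $\pi\overline N=\overline N$ for every $\pi$, and therefore $\overline N=0$.

We have shown that $c\in\D'(b+\mu yc)$. Now clear denominators and specialize $y$ to an element of $\K$, as in Proposition \ref{prop:cyclic}. This is possible because $\partial\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
If $m=2$ and both derivations are zero, this is Seshadri's theorem \cite{Ses58}. In the other cases we claim that a column $v=(a_1,\dots,a_k)^T$ with $k\geq3$ and $\sum\D a_i=\D$ can be reduced to a standard basis vector by elementary row operations.

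If the derivations are independent, we arrange that $a_1\neq0$. If they are dependent, we take $r$ larger than the degree in $\partial$ of every $a_i$, and we replace $a_1$ by
\[
a_1+\partial^ra_2+\dots+\partial^{(k-1)r}a_k\,.
\]
Modulo an irreducible $\pi\in\mc C[t]$ the summands are not all zero, and the non-zero ones have distinct orders. So the new $a_1$ is primitive.

The module $\D/(\D a_1+\D a_4+\dots+\D a_k)$ is generated by the classes of $a_2$ and $a_3$. By Proposition \ref{prop:cyclic} or \ref{prop:dependent}, it is generated by the class of some $a_2+Ya_3$. After this row operation, $1\in\sum_{i\neq3}\D a_i$. We can then turn $a_3$ into $1$ and clear the other entries. This proves the claim.

If $P$ is a right module with $P\oplus\D\simeq\D^k$ and $k\geq3$, then $P\simeq\D^k/v\D$ for such a column $v$, so $P$ is free. Since projective modules are stably free, the theorem follows by induction.
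\end{proof}

\section{Minimal fractional decomposition}

Consider the following conditions on a fractional decomposition $H=AB^{-1}\in M_n(\Q)$:
\begin{enumerate}[$(i)$]
\item it is \emph{minimal}: no decomposition of $H$ has a denominator of smaller degree;
\item it is \emph{coprime}: every common right divisor of $A$ and $B$ in $M_n(\D)$ is invertible;
\item the module $\mc M_{A,B}$ is small;
\item it is \emph{universal}: every decomposition of $H$ has numerator $AD$ and denominator $BD$, for some non-degenerate $D\in M_n(\D)$;
\item $d(B)=\sdeg(H)$.
\end{enumerate}
By Lemma \ref{lem:kernel}, condition $(iii)$ says for $m=1$ that $\Ker A\cap\Ker B=0$ in every differential field extension. For $m=2$ it says that this common kernel is finite-dimensional over the constants in every such extension. For any $m$, a Bezout identity $CA+DB=1$ with $C,D\in M_n(\D)$ exists if and only if $\mc M_{A,B}=0$.

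\begin{theorem}\label{thm:equiv}
Let $\K$, $m$ and $n$ be arbitrary, and let $H\in M_n(\Q)$.
\begin{enumerate}[(a)]
\item Each of $(iii)$, $(iv)$, $(v)$ is equivalent to $B\D^n=\Delta_H$, and implies $(i)$ and $(ii)$.
\item If $\Delta_H$ is free, then $(i)$--$(v)$ are all equivalent, and they hold for exactly one decomposition up to equivalence.
\item If $\Delta_H$ is not free, then $H$ has no universal decomposition, and it has infinitely many inequivalent coprime ones.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:excess}, both $(iii)$ and $(v)$ mean that $[\Delta_H:B\D^n]=0$. By Lemma \ref{lem:lattice}(b), this means that $B\D^n=\Delta_H$. Condition $(iv)$ says that $B\D^n$ contains every free lattice in $\Delta_H$. These lattices cover $\Delta_H$, since a non-zero element of $\Delta_H$ can be completed inside $\Delta_H$ to a basis of $\Q^n$. So $(iv)$ also means that $B\D^n=\Delta_H$.

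Condition $(i)$ says that $B\D^n$ has the least index among the free lattices in $\Delta_H$. Condition $(ii)$ says that it is maximal among them for inclusion. Parts (a) and (b) follow.

Since $\Delta_H$ is Noetherian, it is covered by its maximal free sublattices. A vector space over $\mb Q$ is not a finite union of proper subspaces. So if $\Delta_H$ is not free, there are infinitely many maximal free sublattices, which proves (c).
\end{proof}

\begin{example}\label{ex:bezout}
Let $m\geq2$, $A=\diag(\partial_1,0,\dots,0)$ and $B=\diag(\partial_2,1,\dots,1)$. Then $\mc M_{A,B}=\D/(\D\partial_1+\D\partial_2)$ is small and non-zero. So this decomposition is universal, and it satisfies no Bezout identity. A decomposition of $H=AB^{-1}$ with a Bezout identity would be universal too, hence equivalent to this one. So there is none. For $m=1$, on the other hand, every universal decomposition satisfies a Bezout identity.
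\end{example}

\begin{theorem}\label{thm:main}
Every $H\in M_n(\Q)$ has a universal decomposition if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $m=1$;
\item $m=2$ and $n\geq2$;
\item $n=1$ and all the derivations are zero.
\end{enumerate}
In these cases $(i)$--$(v)$ are equivalent, and the minimal decomposition is unique up to equivalence. Moreover, the minimal right decomposition $AB^{-1}$ and the minimal left decomposition $B_1^{-1}A_1$ of $H$ satisfy $d(B)=d(B_1)$.
\end{theorem}

The counterexamples are given by two propositions. The first is modelled on the non-free right ideals of \cite{Sta85}.

\begin{proposition}\label{prop:scalar}
Let $m\geq2$, and let $f\in\K$ satisfy $\partial_1(f)\neq0$. Then $h=\partial_1^{-1}(\partial_2+f)$ has no universal decomposition.
\end{proposition}
\begin{proof}
Since $\Lambda_h\subset\partial_1^{-1}\D$, we have $\sdeg(h)\leq1$. By Theorem \ref{thm:equiv}(a), it suffices to show that $\Delta_h$ has no non-zero element $v$ of order at most $1$. Put $a=\partial_2+f$. The condition $v\in\Delta_h$ means that $av\in\partial_1\D$. Then $\xi_1$ divides the symbol of $v$. After right multiplication by an element of $\K^\times$, we may assume $v=\partial_1+c$ with $c\in\K$. Now
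\[
av=\partial_1\circ a+\big(a\circ c-\partial_1(f)\big)\,.
\]
The operator in parentheses is non-zero. Its symbol is $c\,\xi_2$ if $c\neq0$, and $-\partial_1(f)$ if $c=0$. In both cases it does not lie in $\partial_1\D$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:three}
Let $m\geq3$ and $n\geq2$. Let $H$ have first row $(\partial_3^{-1}\partial_1,\partial_3^{-1}\partial_2,0,\dots,0)$ and all other rows zero. Then $H$ has no universal decomposition.
\end{proposition}
\begin{proof}
The map $v\mapsto\partial_1v_1+\partial_2v_2$ gives an exact sequence
\[
0\to\Delta_H\to\D^n\to\D/\partial_3\D\to\mc N_3\to0\,.
\]
If $\Delta_H$ were free, we would get $\pd\mc N_3\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (a), $\D$ is a principal ideal domain, so $\Delta_H$ is free. In case (b), $\Delta_H=(\Lambda'_H)^\vee$ is projective by Lemma \ref{lem:lattice}(c), hence free by Theorem \ref{thm:free}. In case (c), $\D$ is a commutative unique factorization domain, and $\Delta_H$ is generated by the reduced denominator of $H$. Propositions \ref{prop:scalar} and \ref{prop:three} cover all the remaining cases, after renumbering the derivations.

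The equivalence and uniqueness statements follow from Theorem \ref{thm:equiv}(b). Left decompositions of $H$ are the adjoints of right decompositions of $H^*$. So $d(B_1)=\sdeg(H^*)=\sdeg(H)=d(B)$.
\end{proof}

\begin{remark}
Let $m$ be arbitrary and let the derivations be independent. For $n\geq2$, Theorem \ref{thm:free} shows that $H$ has a universal decomposition if and only if $\Delta_H$ is projective. For any $n$, universality can be restored by adding one column. Indeed, if $H=AB^{-1}$, then $\Delta_H=B\D^n+v\D$ for some $v$, by Proposition \ref{prop:cyclic}. So the numerator and the denominator of any decomposition of $H$ arise from the $n\times(n+1)$ matrices $(A\,|\,Hv)$ and $(B\,|\,v)$ by right multiplication by a common matrix over $\D$.
\end{remark}

\section{Minimal rational expressions}

A \emph{rational expression} for $H$ is a presentation of $H$ as a sum of products $A_1B_1^{-1}\cdots A_kB_k^{-1}$ of matrices over $\D$, with the $B_i$ non-degenerate. Its \emph{degree} is the sum of the degrees of all the denominators. This is the notion of \cite{CDSK15}, except that we allow matrices of any compatible sizes. A \emph{realization} is an expression
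\[
H=E+AB^{-1}C\,,
\]
where $E,A,B,C$ are matrices over $\D$ and $B$ is non-degenerate, of any size $r\times r$. Its degree is $d(B)$. Every rational expression can be rewritten as a realization of the same degree, even with $E=0$. For sums one uses block diagonal denominators, and for products one uses the identity
\[
A_1B_1^{-1}C_1\cdot A_2B_2^{-1}C_2=
\begin{pmatrix}A_1&0\end{pmatrix}
\begin{pmatrix}B_1&-C_1A_2\\0&B_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\C_2\end{pmatrix}.
\]

\begin{theorem}\label{thm:real}
\begin{enumerate}[(a)]
\item For all $m$, every rational expression for $H$ has degree at least $\sdeg(H)$.
\item If $m\leq3$, every $H\in M_n(\Q)$ has a realization of degree $\sdeg(H)$. If moreover the derivations are independent, its denominator can be taken of size $2\times2$.
\item Let $m\geq4$, and suppose that $n\geq2$ or that some derivation is non-zero. Then there is $H\in M_n(\Q)$ all of whose rational expressions have degree greater than $\sdeg(H)$.
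\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:crit}
Every realization of $H$ has degree at least $\sdeg(H)$. A realization of degree $\sdeg(H)$ exists if and only if there is a lattice $L$ with
\[
\Lambda_H\subset L\subset\widehat\Lambda_H\qquad\text{and}\qquad\pd L\leq1\,.
\]
If the derivations are independent, one can then take $r=2$.
\end{proposition}
\begin{proof}
Given a realization, let $L=\D^n+AB^{-1}\D^r$. This lattice contains $\Lambda_H$. The matrix $AB^{-1}$ defines a surjection $\D^r\to L/\D^n$, whose kernel $J$ contains $B\D^r$. By \eqref{eq:index} and \eqref{eq:sdeg},
\[
d(B)=[J:B\D^r]+[L:\Lambda_H]+\sdeg(H)\,.
\]
This proves the inequality. If $d(B)=\sdeg(H)$, Lemma \ref{lem:lattice}(b) gives $J=B\D^r$ and $L\subset\widehat\Lambda_H$. Then $L/\D^n\simeq\D^r/B\D^r$ has $\pd\leq1$, and hence so does $L$.

Conversely, let $L$ be as in the statement. The module $X=L/\D^n$ has $\pd X\leq1$ and $e(X)=\sdeg(H)$. Choose $G\in M_{n\times r}(\Q)$ with $L=\D^n+G\D^r$. The kernel $J$ of the resulting surjection $\D^r\to X$ is projective of rank $r$, hence stably free. Adding a zero column to $G$ replaces $J$ by $J\oplus\D$, so we may assume that $J$ is free. If the derivations are independent, we can take $r=2$ by Proposition \ref{prop:cyclic}, and then $J$ is already free by Theorem \ref{thm:free}.

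Write $J=B\D^r$. Then $d(B)=e(X)=\sdeg(H)$, and $A=GB$ has entries in $\D$. The columns of $H$ lie in $L$, so $H=E+GC=E+AB^{-1}C$ for some matrices $E,C$ over $\D$.
\end{proof}

\begin{proposition}\label{prop:four}
Let $m\geq4$. In each of the following cases there is $H\in M_n(\Q)$ with no realization of degree $\sdeg(H)$:
\begin{enumerate}[(a)]
\item $n=3$;
\item $n=1$, and $\partial_1$ is non-zero on $\K$;
\item $n=2$, and all the derivations are zero.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let
\[
G=\begin{pmatrix}0&-\partial_4&\partial_3\\ \partial_4&0&-\partial_2\\ -\partial_3&\partial_2&0\end{pmatrix},
\qquad H=\partial_1^{-1}G\,,\qquad Y=\D^3/(\partial_1\D^3+G\D^3)\,.
\]
The Koszul complex of $\partial_2,\partial_3,\partial_4$, acting on $\mc N_1$ from the left, gives an exact sequence
\[
0\to Y\to\mc N_1\to\mc N_4\to0\,.
\]
Hence $\pd Y=3$, and by Lemma \ref{lem:lattice}(b) the module $Y$ has no non-zero small submodule. The free lattice $F=\partial_1^{-1}\D^3$ contains $\Lambda_H$, and $F/\Lambda_H\simeq Y$. So $\pd\Lambda_H=2$. Also $\widehat\Lambda_H\subset\widehat F=F$, so $\widehat\Lambda_H/\Lambda_H$ is a small submodule of $Y$, and it vanishes. By Proposition \ref{prop:crit}, $H$ has no realization of degree $\sdeg(H)$.

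(b) By Proposition \ref{prop:cyclic} for the single derivation $\partial_1$, the right module $\K[\partial_1]^3/\partial_1\K[\partial_1]^3$ is isomorphic to $\K[\partial_1]/q\K[\partial_1]$ for some $q\neq0$. Tensoring with $\D$, we get
\[
W:=\D^3/\partial_1\D^3\simeq\D/q\D\,.
\]
The matrix $G$ commutes with $\partial_1$, so left multiplication by $G$ is an endomorphism of $W$. Its image is cyclic, generated by the class of some $w\in\D$. Therefore $Y=W/GW\simeq\D/(q\D+w\D)$. For $H=q^{-1}w$ and $F=q^{-1}\D$ we again have $F/\Lambda_H\simeq Y$, and we conclude as in (a).

(c) Here $\D=\K[\xi_1,\dots,\xi_m]$ is commutative. Let
\[
f=\xi_1\xi_4-\xi_2\xi_3\,,\qquad
H=f^{-1}\begin{pmatrix}\xi_1^2&\xi_2^2\\ \xi_3^2&\xi_4^2\end{pmatrix},\qquad R=\D/f\D\,.
\]
Put $F=f^{-1}\D^2$, and identify $F/\D^2$ with $R^2$. Embed $R$ in a polynomial ring by $(\xi_1,\xi_2,\xi_3,\xi_4)=(u_1v_1,u_1v_2,u_2v_1,u_2v_2)$, keeping the other variables. The image is spanned by the monomials of equal degree in $u$ and in $v$. It follows that the kernel of
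\[
\psi:R^2\to R\,,\qquad(p_1,p_2)^T\mapsto\xi_3^2p_1-\xi_1^2p_2\,,
\]
is generated by the products of $(u_1^2,u_2^2)^T$ with $v_1^2$, $v_2^2$ and $v_1v_2$. The first two are the classes of the columns of $H$.

Let $L_0\subset F$ be the preimage of $\Ker\psi$. By this description, $L_0/\Lambda_H$ is killed by $\xi_1,\dots,\xi_4$, so it is small. The module $F/L_0\simeq(\xi_1^2,\xi_3^2)R$ lies in $R$, so it has no non-zero small submodule. Hence $L_0=\widehat\Lambda_H$. In $R/(\xi_1^2,\xi_3^2)R$ the class of $\xi_1\xi_3$ is non-zero and is killed by $\xi_1,\dots,\xi_4$. This $\D$-module thus has an associated prime of height at least $4$, and so it has $\pd\geq4$. Therefore $\pd(F/L_0)\geq3$ and $\pd L_0\geq2$.

Suppose that $\Lambda_H\subset L\subset L_0$ and $\pd L\leq1$. The module $T=L_0/L$ is killed by $\xi_1,\dots,\xi_4$, so $\Ext^1(T,\D)=\Ext^2(T,\D)=0$. A projective resolution of $L$ of length one then gives $\Ext^1(T,L)=0$. Hence $L_0\simeq L\oplus T$. Since $L_0$ is torsion-free, $L=L_0$, which contradicts $\pd L_0\geq2$. Now apply Proposition \ref{prop:crit}.
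\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Part (a) is contained in Proposition \ref{prop:crit}. If $m\leq3$, then $\pd\widehat\Lambda_H\leq1$ by Lemma \ref{lem:lattice}(c), and part (b) follows by taking $L=\widehat\Lambda_H$. For part (c), border the operator of Proposition \ref{prop:four}(b) or (c) by zeros. This does not change the singular degree. A realization of the bordered matrix gives one of the same degree for its upper left block, by deleting rows and columns of $E$, $A$ and $C$.
\end{proof}

\section{Maximal isotropicity of $\mc L_{A,B}$}

Let $H=AB^{-1}$ be skewadjoint, that is, $A^*B+B^*A=0$. For a differential field extension $\mc F$ of $\K$, consider the subspaces of $\mc F^n\oplus\mc F^n$
\begin{align*}
\mc L_{A,B}(\mc F)&=\{BF\oplus AF\mid F\in\mc F^n\}\,,\\
\mc L^\perp_{A,B}(\mc F)&=\{P\oplus Q\mid A^*P+B^*Q=0\}\,.
\end{align*}
The first is contained in the second. Let $\int$ be the quotient map $\mc F\to\mc F/\sum_i\partial_i\mc F$. Whenever the pairing $\int fg$ is non-degenerate, $\mc L^\perp_{A,B}$ is the orthogonal complement of $\mc L_{A,B}$ for the form $\int(P_1\cdot Q_2+P_2\cdot Q_1)$. For $m=1$, the maximal isotropicity theorem \cite[Theorem 7.1]{CDSK14} states that $\mc L_{A,B}=\mc L^\perp_{A,B}$ when the decomposition is minimal.

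\begin{theorem}\label{thm:iso}
Let $m$ be arbitrary, and let $H=AB^{-1}$ be skewadjoint.
\begin{enumerate}[(a)]
\item If the decomposition is universal, then for every $\mc F$
\[
\mc L^\perp_{A,B}(\mc F)/\mc L_{A,B}(\mc F)\simeq\Ext^1_\D(\mc M_{A,B},\mc F)\,.
\]
\item The decomposition is universal if and only if, for every $\mc F$, each element of $\mc L^\perp_{A,B}(\mc F)$ lies in $\mc L_{A,B}(\mc F')$ for some differential field extension $\mc F'$ of $\mc F$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the complex of left modules
\begin{equation}\label{eq:complex}
0\to\row n\xrightarrow{\ z\mapsto(zA^*,\,zB^*)\ }\row{2n}
\xrightarrow{\ (p,q)\mapsto pB+qA\ }\row n\to\mc M_{A,B}\to0\,.
\end{equation}
It is exact except possibly at $\row{2n}$. Since $H^*=-H$, the equation $pB+qA=0$ is equivalent to $p^*=Hq^*$. So \eqref{eq:complex} is exact if and only if $\Delta_H=B\D^n$, that is, if and only if the decomposition is universal. In that case it is a free resolution of $\mc M_{A,B}$, and applying $\Hom_\D(-,\mc F)$ gives (a).

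Suppose that \eqref{eq:complex} is exact, and let $P\oplus Q\in\mc L^\perp_{A,B}(\mc F)$. Exactness is preserved by $\mc F\otimes_\K-$, so we may assume $\mc F=\K$. By exactness, $pB+qA\mapsto pP+qQ$ is a well-defined $\D$-linear map $\phi:I\to\K$, where $I=\row nA+\row nB$. Let $W$ be the pushout of $\phi$ and the inclusion $I\subset\row n$. Then $\K$ embeds in $W$; let $\epsilon\in W$ be the image of $1$. Since $\partial_i\epsilon=0$, the polynomial algebra $\Sym_\K W/(\epsilon-1)$ is a differential domain over $\K$. Let $\mc F'$ be its field of fractions. The map $\row n\to W\to\mc F'$ extends $\phi$. So the images of the standard basis vectors form a column $F$ with $BF=P$ and $AF=Q$.

Conversely, suppose that the condition in (b) holds. Let $W$ be the cokernel of the first map in \eqref{eq:complex}, and let $\mc F=\K(W)$. The classes of the standard basis vectors of $\row{2n}$ form an element $P\oplus Q$ of $\mc L^\perp_{A,B}(\mc F)$. By assumption it equals $BF\oplus AF$ over some extension of $\mc F$. So $pB+qA=0$ implies $pP+qQ=0$, which says that the class of $(p,q)$ in $W$ is zero. Hence \eqref{eq:complex} is exact.
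\end{proof}

\begin{remark}
For $m=1$ a minimal decomposition has $\mc M_{A,B}=0$, so part (a) recovers \cite[Theorem 7.1]{CDSK14}. For $m=2$ the field extension in part (b) cannot be avoided. Take $\K=\mb Q(x_1,x_2)$ with the usual partial derivatives, $A=\partial_1^2$ and $B=\partial_2$. This decomposition is skewadjoint and universal. The element $0\oplus x_1^{-1}$ lies in $\mc L^\perp_{A,B}(\K)$. It does not lie in $\mc L_{A,B}(\K)$, because the equation $\partial_1^2F=x_1^{-1}$ has no rational solution.
\end{remark}

\end{document}
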